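\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\lF}{\lambda_{\mathrm F}}
\newcommand{\bF}{b_{\mathrm F}}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[Potts ferromagnet with random field]{On the uniqueness threshold and the spin-glass phase of the Potts ferromagnet with random external field}
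\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the ferromagnetic $q$-state Potts model in an independent Gaussian external field, on the Cayley tree $\T^k$ and on random $(k+1)$-regular graphs. For $q\le4$ and any fixed coupling, we find the field strength at which the Gibbs measure on the tree ceases to be unique, to leading order as $k\to\infty$. For $q=3,4$ this happens strictly before ferromagnetic order sets in. Our main result is that, at low temperature and for large $k$, the whole interval between the two transitions is a spin-glass phase: replica symmetry is broken on the random graph, although every interaction is ferromagnetic. For $q=2$ such a phase is excluded by the FKG inequality. The proof rests on a criterion for replica symmetry breaking, valid for all values of the parameters, which compares the Bethe entropy with a local lower bound on the true entropy.
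\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background and motivation}

Bogachev and Rozikov \cite{BR} asked when the ferromagnetic Potts model on a Cayley tree has a unique Gibbs measure in a given, possibly random, external field. For a constant field they described the homogeneous splitting Gibbs measures in detail. For a random field they obtained sufficient conditions for uniqueness, which leave open both the location of the transition and the nature of the phase behind it.

For the Ising model ($q=2$) the second question is settled by monotonicity. Uniqueness fails exactly when the plus and minus states differ, that is, when there is ferromagnetic order; see Bleher et al.\ \cite{BRZ} for the phase diagram on the tree. The long-debated possibility of a spin-glass phase in the random-field Ising model was ruled out by Krzakala et al.\ \cite{KRZ} and Chatterjee \cite{Ch1}, using the FKG inequality. For $q\ge3$ there is no such inequality in a random field, and the question remains whether a ferromagnet can be turned into a spin glass by the field alone.

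In the present paper we show that it can. The mechanism is simple. In a strong field most spins are frozen, and the others hesitate between two colours. Suppose that a spin changes its colour from $a$ to $b$. This is felt by a neighbour hesitating between $a$ and $b$, with weight $2$, and by a neighbour hesitating between one of $a,b$ and a third colour, with weight $1$. The total weight is $2(q-1)$. On the other hand, the response to a uniform bias has weight $q$, because some of these effects cancel. The two numbers agree for $q=2$. For $q\ge3$ local perturbations begin to propagate while the disordered state is still stable against a uniform bias. We prove that this instability marks the loss of uniqueness on the tree, and that at low temperature it breaks replica symmetry on random regular graphs.

\subsection{Set-up}

\subsubsection{The model}
Let $q\ge2$, $k\ge2$ and $d:=k+1$. On a finite graph, the Potts measure is
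\begin{equation}\label{eq:mu}
\mu(\sigma)=\frac1Z\exp\Bigl\{J\sum_{\langle x,y\rangle}\delta_{\sigma(x),\sigma(y)}+\sum_x\xi_{\sigma(x)}(x)\Bigr\},\qquad \sigma(x)\in\{1,\dots,q\},
\end{equation}
where $J>0$ and $\theta:=\e^J$ is the activity. The field is $\xi(x)=s\,g(x)\in\R^q$, where $s>0$ and all $g_a(x)$ are independent standard normal variables. The inverse temperature is absorbed into $J$ and $s$, so low temperature means large $\theta$ at fixed $J/s$. We write $\varphi$ and $\Phi$ for the standard normal density and distribution function, and $\langle\cdot\rangle$ for the Gibbs average.

Let $\Sigma$ be the simplex of probability vectors in $\R^q$, with vertices $e_1,\dots,e_q$ and centre $u$. For $h\in\R^q$ and $m\in\Sigma$ put
\[
P_a(h):=\frac{\e^{h_a}}{\sum_c\e^{h_c}},\qquad f_a(m):=\ln\bigl(1+(\theta-1)m_a\bigr),\qquad m^{(a)}_c:=\frac{\theta^{\delta_{ac}}m_c}{1+(\theta-1)m_a}.
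\]
Thus $0\le f_a\le J$, and $m^{(a)}$ is the law of a spin with law $m$ after a neighbour of colour $a$ is attached to it.

\subsubsection{Cayley tree}
Let $\T^k$ be the $d$-regular tree with root $x_\circ$. Denote by $V_r$ and $W_r$ the ball and the sphere of radius $r$, and by $S(x)$ the set of direct successors of $x$. Gibbs measures on $\T^k$ are defined by the DLR equations \cite{Ge}. Given a boundary condition, let $m(x)$ be the law of $\sigma(x)$ in the subtree descending from $x$. These \emph{messages} satisfy
\begin{equation}\label{eq:BP}
m(x)=P\Bigl(\xi(x)+\sum_{y\in S(x)}f(m(y))\Bigr).
\end{equation}
A probability measure $\pi$ on $\Sigma$ is a \emph{distributional solution} if $P(\xi+\sum_{i=1}^kf(m_i))$ has law $\pi$ whenever $m_1,\dots,m_k$ have law $\pi$ and $\xi,m_1,\dots,m_k$ are independent.

\subsubsection{Random regular graphs}
For $dn$ even, let $G_n$ be the random $d$-regular graph on $n$ vertices in the configuration model: each vertex carries $d$ half-edges, which are paired uniformly at random. Let $\mu_n$ and $Z_n$ be given by \eqref{eq:mu} on $G_n$, and let $M_n=M_n(\sigma)\in\Sigma$ be the vector of colour frequencies. Put
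\begin{gather*}
C_{xy}(a,b):=\mu_n\bigl(\sigma(x)=a,\sigma(y)=b\bigr)-\mu_n(\sigma(x)=a)\,\mu_n(\sigma(y)=b),\\
\Delta_n:=\frac1{n^2}\,\E\sum_{x,y}\sum_{a,b}C_{xy}(a,b)^2 .
\end{gather*}
The model is \emph{replica symmetric} if $\Delta_n\to0$ (cf.\ \cite{CP}); otherwise replica symmetry is \emph{broken}. Let $R$ be the fraction of vertices at which two independent samples from $\mu_n$ agree. Expanding $\langle R^2\rangle$ and using that the matrix $C$ is positive semidefinite, we get
\begin{equation}\label{eq:overlap}
\E\bigl(\langle R^2\rangle-\langle R\rangle^2\bigr)\ge\Delta_n .
\end{equation}
So in a broken phase the overlap does not concentrate.

\subsubsection{Scaling}
The relevant parameters are
\begin{equation}\label{eq:lambda}
b:=\frac{kJ}{s},\qquad \lambda:=2(q-1)\rho\,b,\qquad\text{where}\quad \rho:=\int_\R\varphi(y)^2\,\Phi(y)^{q-2}\dd y .
\end{equation}
For example, $\lambda=kJ/(s\sqrt\pi)$ if $q=3$. Given $q$ and a pair $(\theta,\lambda)$, we say that a statement holds \emph{for large $k$} if it holds for all $k\ge k_0$ and all parameters in some neighbourhood of this pair, with $s$ determined by \eqref{eq:lambda}. Accordingly, in the proofs $k\to\infty$ while the parameters converge to $(\theta,\lambda)$, so that $s$ is of order $k$. Constants may depend on $q,\theta,\lambda$.

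\subsubsection{Layout}
The results are stated in Section~\ref{sec:2}, and auxiliary lemmas are collected in Section~\ref{sec:3}. Section~\ref{sec:4} deals with uniqueness on the tree. The criterion for replica symmetry breaking is proved in Section~\ref{sec:5} and verified in Section~\ref{sec:6}. Appendix~\ref{sec:A} contains a Gaussian computation.

\section{Results}\label{sec:2}

\subsection{Uniqueness threshold}

\begin{theorem}\label{th:U}
Let $\theta>1$.
\begin{itemize}
\item[\rm(a)] If $q\le4$ and $\lambda<1$, then for large $k$ the Gibbs measure on $\T^k$ is almost surely unique, and $\Delta_n\to0$.
\item[\rm(b)] If $q\ge2$ and $\lambda>1$, then for large $k$ there is almost surely more than one Gibbs measure on $\T^k$.
\end{itemize}
\end{theorem}

For instance, the critical field strength for $q=3$ is $s\sim k\ln\theta/\sqrt\pi$.

\subsection{Spin-glass phase}
We first locate the ferromagnetic transition. For $v\in\R^q$ let $\Gamma(v):=\E\max_a(g_a+v_a)-\E\max_ag_a$, and set
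\begin{equation}\label{eq:bF}
\bF:=\inf\Bigl\{\frac{\|v\|_2^2}{2\Gamma(v)}\colon v\ne0,\ \sum_av_a=0\Bigr\},\qquad \lF=\lF(q):=2(q-1)\rho\,\bF .
\end{equation}

\begin{proposition}\label{pr:F}
Let $\theta>1$. For large $k$ the following holds with probability tending to $1$ as $n\to\infty$, over the graph, the field and $\sigma\sim\mu_n$. The constants $C,c>0$ do not depend on $k$.
\begin{itemize}
\item[\rm(a)] If $\lambda<\lF$ then $\|M_n-u\|_2\le Ck^{-1/4}$.
\item[\rm(b)] If $\lambda>\lF$ then $\|M_n-u\|_2\ge c$.
\end{itemize}
Moreover, $\lF(2)=1$, while $\lF(3)>1.19$ and $\lF(4)>1.12$.
\end{proposition}

Thus for $q=3,4$ there is an interval between the loss of uniqueness and the onset of order. Our main result identifies the phase in this interval.

\begin{theorem}[Spin-glass phase]\label{th:SG}
Let $q=3$ or $q=4$, or more generally let $\lF(q)>1$. For every $\lambda\in(1,\lF)$ there is $\theta_0$ such that, if $\theta>\theta_0$, then replica symmetry is broken for large $k$. More precisely,
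\begin{equation}\label{eq:RSB}
\liminf_{N\to\infty}\ \frac1N\sum_{n\le N,\ n\text{ \rm even}}\Delta_n>0 .
\end{equation}
\end{theorem}

Hence, for $q=3,4$, low temperature and large $k$, weakening the field takes the model through three regimes:
\begin{itemize}
\item $\lambda<1$: a unique Gibbs measure on the tree, and replica symmetry;
\item $1<\lambda<\lF$: non-uniqueness and broken replica symmetry, with nearly equal colour frequencies;
\item $\lambda>\lF$: ferromagnetic order.
\end{itemize}

\begin{remark}
For $q=2$ the conclusion of Theorem~\ref{th:SG} is false on every graph and for all parameters, by the argument of \cite{KRZ,Ch1}. Indeed, $0\le C_{xy}(1,1)\le\frac14$ by the FKG inequality, and Gaussian integration by parts gives
\[
\E\sum_{x,y}C_{xy}(1,1)=s^{-1}\,\E\Bigl[\sum_x\mu_n(\sigma(x)=1)\sum_yg_1(y)\Bigr]\le n^{3/2}/s .
\]
Therefore $\Delta_n\le1/(s\sqrt n)$.
\end{remark}

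\begin{remark}
Statement \eqref{eq:RSB} says that $\Delta_n$, and by \eqref{eq:overlap} the variance of the overlap, stays bounded away from zero on a set of $n$ of positive lower density. We do not prove this for all large $n$. Nor do we identify the type of symmetry breaking, or show that $M_n\to u$ exactly at fixed $k$.
\end{remark}

\subsection{Criterion for replica symmetry breaking}\label{sec:2.3}
Let $\pi$ be a distributional solution and $r\ge1$. Consider the measure \eqref{eq:mu} on $V_r$ in which every vertex of $W_r$ receives an additional field $\sum_{i=1}^kf(m_i)$, where all the $m_i$ are independent with law $\pi$. We call it the \emph{$\pi$-measure}. Entropies $H$ and mutual informations $I$ below are computed under this measure with the fields fixed, and $\E$ averages over the fields.

Let $\cM(\pi)\in\Sigma$ be the averaged law of $\sigma(x_\circ)$. The \emph{Bethe entropy} is
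\[
\cS(\pi):=\E H(\sigma(x_\circ))-\frac d2\,\E I(\sigma(x_\circ);\sigma(y)),\qquad y\in W_1 .
\]
Neither quantity depends on $r$. Next, let $A_t$ be the random set which contains $W_r$, does not contain $x_\circ$, and contains each other vertex of $V_r$ independently with probability $t$. Define
\[
\cH_r(\pi):=\int_0^1\E H\bigl(\sigma(x_\circ)\mid\sigma_{A_t}\bigr)\dd t,
\]
where the expectation is also over $A_t$.

\begin{theorem}\label{th:crit}
Let $q,k,\theta,s$ be arbitrary, and let $K\subseteq\Sigma$ be a closed set with $\PP(M_n\in K)\to1$. Suppose that there are $r\ge1$ and $\gamma>0$ such that
\[
\cH_r(\pi)\ge\cS(\pi)+\gamma
\]
for every distributional solution $\pi$ with $\cM(\pi)\in K$. Then \eqref{eq:RSB} holds.
\end{theorem}

\subsection{Some comments on earlier work}
For $q\ge3$, the uniqueness conditions of \cite[Section~2.2]{BR} all require $\theta<\bigl(\frac{2k+1}{2k-1}\bigr)^2$, however strong the field is. The recent bound of Li and Yang \cite{LY}, valid for arbitrary fields, requires $\theta<\frac{k+1}{k-1}$ on $\T^k$. Both concern $J=O(1/k)$, whereas Theorem~\ref{th:U} is asymptotically sharp at every fixed $J$. The uniqueness threshold of the antiferromagnetic model in zero field was recently found by Wu et al.\ \cite{WXY}. For the ferromagnet in a constant field, the replica symmetric prediction on regular graphs was studied by Dembo et al.\ \cite{DMSS}. Proposition~\ref{pr:F} is a standard mean-field computation; for the mean-field theory of the model, see \cite{BSA}.

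We know of no earlier proof of replica symmetry breaking in a ferromagnet with an i.i.d.\ field of fixed strength. It was predicted by the cavity method for the random-field XY model by Lupo et al.\ \cite{LPR}. Chatterjee \cite{Ch2} obtained a non-concentrated overlap in the Ising model with a field that vanishes as the volume grows. For spin glasses, the instability of the replica symmetric solution in a field goes back to de Almeida and Thouless \cite{AT}; see \cite{MP} for the Bethe lattice. Rigorous results, such as \cite{To,CKPZ} and the recent proof of the M\'ezard--Parisi formula for a class of diluted Ising models \cite{OA}, concern interactions with the convexity needed for interpolation bounds \cite{FL,PT}. Ferromagnetic interactions lack this convexity, and we use no interpolation.

Theorem~\ref{th:crit} refines the classical observation that a replica symmetric solution with negative entropy cannot be correct \cite{SK}. Negativity would not be enough here, since it requires $\lambda>2$ in the low-temperature limit. The computation of free energy increments is the scheme of Aizenman et al.\ \cite{ASS}, developed for regular graphs by Coja-Oghlan and Perkins \cite{CP}; we give a self-contained version. Bounding entropy by revealing spins in random order is the idea behind the area theorem of coding theory \cite{MMU} and the percolative entropy of Austin and Podder \cite{AP}.

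\section{Auxiliary lemmas}\label{sec:3}

Let $\Pi_a(v)$ be the probability that $g_a+v_a$ is the largest coordinate of $g+v$. Then $\Pi=\nabla\Gamma$. Being a Gaussian convolution of a bounded function, $\Pi$ has bounded derivatives of all orders. It is unchanged when a constant is added to all coordinates, and $\partial_c\Pi_a\le0$ for $c\ne a$. Hence $\sum_c|\partial_c\Pi_a|=2\,\partial_a\Pi_a$. Put
\begin{equation}\label{eq:tau}
\tau(D):=\partial_a\Pi_a(De_a)=(q-1)\int_\R\varphi(y-D)\,\varphi(y)\,\Phi(y)^{q-2}\dd y ,
\end{equation}
so that $\lambda=2b\,\tau(0)$. The following lemma is proved in Appendix~\ref{sec:A}.

\begin{lemma}\label{lm:tau}
If $q\le4$ then $\tau(D)+\tau(-D)\le2\tau(0)$ for all $D$. The ratio $\tau(0)/\sup\tau$ equals $1$ for $q=2$, exceeds $0.899$ for $q=3$, and exceeds $0.75$ for $q=4$.
\end{lemma}

\begin{lemma}\label{lm:smooth}
The functions $\E P_a(s(g+v))$ and $\Psi_a(v):=J^{-1}\E f_a(P(s(g+v)))$ differ from $\Pi_a(v)$ by $O(1/s)$, uniformly in $v$. The same holds for their gradients.
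\end{lemma}

\begin{proof}
If $\zeta$ has independent standard Gumbel coordinates, then $P_a(h)$ is the probability that $h_a+\zeta_a$ is the largest coordinate of $h+\zeta$. Hence $\E P_a(s(g+v))=\E\,\Pi_a(v+\zeta/s)$. Also, $f_a(P(h))=\int_0^JP_a(h+te_a)\dd t$. The claims follow because the derivatives of $\Pi$ are bounded.
\end{proof}

The hesitating spins are described by a measure on the one-dimensional sides of $\Sigma$. For $c\ne c'$ let
\[
m_z^{cc'}:=\frac{\e^ze_c+e_{c'}}{\e^z+1},\qquad z\in\R .
\]
Let $\nu$ be the sum, over the $\binom q2$ unordered pairs $\{c,c'\}$, of the images of Lebesgue measure under $z\mapsto m_z^{cc'}$. Put $w(m):=(1-\max_am_a)^{1/4}$.

\begin{lemma}\label{lm:sides}
Let $Q_{s,v}$ be the law of $P(s(g+v))$. The measures $s\,w\,Q_{s,v}$ have mass bounded uniformly in $s$ and $v$. They converge weakly to $\rho\,w\,\nu$ as $s\to\infty$ and $v$ tends to a vector with equal coordinates.
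\end{lemma}

\begin{proof}
We may assume that the limit of $v$ is $0$. Consider the event that $c,c'$ are the two largest coordinates of $g+v$, and write these coordinates as $y+z/s$ and $y$. On this event $w\le q\,\e^{-|z|/4}$. For a continuous function $F$, the contribution of the event to $s\int Fw\dd Q_{s,v}$ is
\[
\iint\varphi(y+z/s-v_c)\,\varphi(y-v_{c'})\;\E\bigl[(Fw)(P(s(g+v)))\,\mathbf 1_{B}\mid y,z\bigr]\dd y\dd z,
\]
where $B$ is the event that the other coordinates are below $\min(y,y+z/s)$. This expression is uniformly bounded. By dominated convergence it tends to $\rho\int(Fw)(m^{cc'}_z)\dd z$.
\end{proof}

Let $I(m,m')$ be the mutual information of a pair of spins with joint law proportional to $m_a\theta^{\delta_{ab}}m'_b$. Put $\eta:=\int_\R H(m_z^{12})\dd z$, so that $\int H\dd\nu=\binom q2\eta$. Note that $H\le Cw^2$, and therefore $I(m,m')\le Cw(m)w(m')$, since $I$ is at most the entropy of either spin.

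\begin{lemma}\label{lm:int}
\mbox{}
\begin{itemize}
\item[\rm(a)] For $a\ne b$, we have $\int\|m^{(a)}-m^{(b)}\|_{\TV}\,\nu(\mathrm dm)=2(q-1)J$.
\item[\rm(b)] Define $\kappa(\theta)$ by
\[
\iint I\dd\nu\dd\nu=\binom q2\eta\cdot2(q-1)J\,\kappa(\theta).
\]
Then $\liminf_{\theta\to\infty}\kappa(\theta)\ge1$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) On the side $\{c,c'\}$, the vectors $m^{(a)}$ and $m^{(b)}$ have log-odds differing by
\[
L:=J\,|\delta_{ac}-\delta_{ac'}-\delta_{bc}+\delta_{bc'}| .
\]
Their distance is the difference of two translates of the logistic function, and its integral is $L$. We have $L=2J$ on the side $\{a,b\}$, $L=J$ on $2(q-2)$ sides, and $L=0$ on the rest.

(b) On the product of the sides $\{a,b\}$ and $\{c,c'\}$, after relabelling and translating, the joint law is proportional to $\exp(zx+z'x'+Lxx')$ with $x,x'\in\{0,1\}$ and $L$ as above. Let $j(L)$ be the integral of its mutual information over $(z,z')\in\R^2$. Then
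\[
\iint I\dd\nu\dd\nu=\binom q2\bigl(j(2J)+2(q-2)j(J)\bigr).
\]
Substitute $z=-\alpha L$ and $z'=y-(1-\alpha)L$. For fixed $\alpha\in(0,1)$ and $y\in\R$, as $L\to\infty$, the law concentrates on $(0,0)$ and $(1,1)$ with odds $\e^y$. So the mutual information tends to $H(m^{12}_y)$. By Fatou's lemma, $\liminf j(L)/L\ge\eta$.
\end{proof}

The last lemma is the computation behind a familiar fact: a supercritical Erd\H os--R\'enyi graph has more components than vertices minus edges.

\begin{lemma}\label{lm:GW}
Let $\lambda>1$. For $t\in[0,1]$ define $x_0(t):=\lambda$ and
\[
x_{j+1}(t):=\lambda\bigl(1-(1-t)\e^{-x_j(t)}\bigr).
\]
Then $\lim_{j\to\infty}\int_0^1\e^{-x_j(t)}\dd t=1-\lambda/2+G(\lambda)$, where $G(\lambda)>0$.
\end{lemma}

\begin{proof}
For $t\in(0,1)$ the iterated map is increasing, concave, and positive at $0$. So $x_j(t)$ decreases to its unique positive fixed point $x$, which satisfies $1-t=(1-x/\lambda)\e^x$. As $t$ runs over $(0,1)$, $x$ increases from $x_*$ to $\lambda$, where $x_*>0$ solves $x_*=\lambda(1-\e^{-x_*})$. Changing variables, we find that the limit equals
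\[
\int_{x_*}^\lambda\Bigl(\frac{1+x}\lambda-1\Bigr)\dd x=1-\frac\lambda2+\frac{x_*(2\lambda-2-x_*)}{2\lambda}.
\]
The last term is positive, because $\lambda=x_*/(1-\e^{-x_*})>1+x_*/2$.
\end{proof}

\section{Proofs of the results related to uniqueness}\label{sec:4}

In this section $n$ denotes depth in the tree. All error terms are uniform in $n$.

\subsection{Proof of Theorem \ref{th:U}(a)}
For $x\ne x_\circ$ define vectors $f_n^\pm(x)$ as follows. Let $f^-_{0,a}:=0$ and $f^+_{0,a}:=J$. Given $f_n^\pm$, put $U^\pm:=\sum_{y\in S(x)}f_n^\pm(y)$ and
\[
f^\pm_{n+1,a}(x):=f_a\bigl(P(\xi(x)+U^\mp+(U^\pm_a-U^\mp_a)e_a)\bigr).
\]
The function $P_a(h)$ increases in $h_a$ and decreases in the other coordinates. By \eqref{eq:BP} and induction, $f_n^-(x)\le f(m(x))\le f_n^+(x)$ for every boundary condition imposed $n$ levels below $x$. By symmetry, $\E f^\pm_{n,a}(x)$ does not depend on $a$. Let $\delta_n:=\E(f^+_{n,a}(x)-f^-_{n,a}(x))$.

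Fix $a$. For $t\in[0,1]$ define $v^t$ by
\[
sv^t_a:=(1-t)U_a^-+tU_a^+,\qquad sv^t_c:=(1-t)U_c^++tU_c^-\quad(c\ne a).
\]
Averaging first over $\xi(x)$, we obtain
\begin{align*}
\delta_{n+1}&=J\,\E\bigl[\Psi_a(v^1)-\Psi_a(v^0)\bigr]\\
&=\frac Js\sum_{y\in S(x)}\sum_c\int_0^1\E\Bigl[|\partial_c\Psi_a(v^t)|\,\bigl(f^+_{n,c}(y)-f^-_{n,c}(y)\bigr)\Bigr]\dd t .
\end{align*}
Up to a constant vector, $\E v^t=(2t-1)De_a$ with $D:=k\delta_n/s$. Moreover, $v^t$ is a sum of $k$ independent terms of size $O(1/k)$. So, conditionally on the subtree of any one successor $y$, its mean distance from $\E v^t$ is $O(k^{-1/2})$. Lemmas \ref{lm:smooth} and~\ref{lm:tau} now give
\[
\delta_{n+1}\le b\,\delta_n\Bigl(2\int_0^1\tau\bigl((2t-1)D\bigr)\dd t+O(k^{-1/2})\Bigr)\le\bigl(\lambda+O(k^{-1/2})\bigr)\delta_n .
\]
For large $k$ the sequence $\delta_n$ thus decays exponentially, and $f_n^+(x)-f_n^-(x)\to0$ almost surely for all $x$.

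The law of $\sigma_{V_r}$ under a boundary condition is a continuous function of the vectors $f(m(y))$, $y\in W_{r+1}$. Its dependence on a remote boundary condition therefore vanishes, and the Gibbs measure is unique.

Finally, suppose that the ball of radius $r$ around a vertex $x$ of the random graph is a tree, and that $y$ lies outside it. By the Markov property, $|C_{xy}(a,b)|$ is at most the largest change in the law of $\sigma(x)$ that a boundary condition on this ball can produce. The mean of this change is $O(k\delta_{r-1})$. For fixed $r$ this applies to all but a vanishing fraction of the pairs $(x,y)$. Letting $r\to\infty$ proves replica symmetry. \qed

\subsection{Proof of Theorem \ref{th:U}(b)}
Here the boundary conditions will be adapted to the field. Let $\mathcal F_n(x)$ be the finite set of vectors $f(m(x))$ produced by the boundary conditions $n$ levels below $x$. Let $D_n^{ab}(x)$ be the difference between the maximum and the minimum of $f_a-f_b$ on this set. By symmetry, $\delta_n:=\E D_n^{ab}(x)$ is the same for all $a\ne b$. It is positive, because $f(P(h))$ modulo constants determines $h$ modulo constants.

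We claim that there is $\varepsilon>0$ such that, for large $k$,
\begin{equation}\label{eq:grow}
k\delta_n\le\varepsilon s\quad\Longrightarrow\quad\delta_{n+1}\ge\delta_n .
\end{equation}
Let $\mathcal U:=\sum_{y\in S(x)}\mathcal F_n(y)$, so that $\mathcal F_{n+1}(x)=\{f(P(\xi(x)+U))\colon U\in\mathcal U\}$. The range of $U_c-U_{c'}$ over $\mathcal U$ has length $A^{cc'}:=\sum_yD_n^{cc'}(y)$. Its upper end is a sum of $k$ bounded independent variables, each of mean $\delta_n/2$ by symmetry. Let $B$ be the event that $|U_c-U_{c'}|\le\varepsilon s$ for all $U\in\mathcal U$ and all $c,c'$. If $k\delta_n\le\varepsilon s$, then $B$ has probability $1-o(1)$ conditionally on the subtree of any one successor. Hence
\begin{equation}\label{eq:AB}
\E\bigl[A^{cc'}\mathbf 1_B\bigr]\ge(1-o(1))\,k\delta_n .
\end{equation}

Let $E_{cc'}$ be the event that both $g_c(x)$ and $g_{c'}(x)$ exceed all other coordinates of $g(x)$ by at least $2\varepsilon$. These events are disjoint for different unordered pairs, and independent of $\mathcal U$. Let $U^t$, $t\in[0,1]$, run along the segment from a minimizer to a maximizer of $U_c-U_{c'}$ in $\mathcal U$.

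The gradient of $h\mapsto(f_a-f_b)(P(h))$ is $m^{(a)}-m^{(b)}$ evaluated at $m=P(h)$. On $B\cap E_{cc'}$ and for $h=\xi(x)+U^t$, the vector $P(h)$ is within $O(\e^{-\varepsilon s})$ of $m^{cc'}_z$, where $z=h_c-h_{c'}$. At the point $m^{cc'}_z$ the gradient equals $\chi_{cc'}(z)(e_c-e_{c'})$ for a function $\chi_{cc'}$ of constant sign. Integrating along the segment, we get on $B\cap E_{cc'}$
\[
D^{ab}_{n+1}(x)\ge A^{cc'}\int_0^1\bigl|\chi_{cc'}\bigl(s(g_c-g_{c'})+U^t_c-U^t_{c'}\bigr)\bigr|\dd t-C\e^{-\varepsilon s}\sum_{i<j}A^{ij}.
\]
The density of $g_c-g_{c'}$ at a point $y$, restricted to $E_{cc'}$, is continuous in $(y,\varepsilon)$ and equals $\rho$ at $(0,0)$. So the mean over $g(x)$ of the integral above, multiplied by $\mathbf 1_{E_{cc'}}$, is at least
\[
s^{-1}\bigl(\rho-\omega(\varepsilon)-o(1)\bigr)\int_\R|\chi_{cc'}(z)|\dd z,
\]
where $\omega(\varepsilon)\to0$ as $\varepsilon\to0$. By Lemma~\ref{lm:int}(a), the integrals $\int|\chi_{cc'}|$ add up to $2(q-1)J$. Together with \eqref{eq:AB}, this yields $\delta_{n+1}\ge(\lambda-C\omega(\varepsilon)-o(1))\,\delta_n$, and \eqref{eq:grow} follows.

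By \eqref{eq:grow}, the positive sequence $\delta_n$ does not tend to $0$. As $D_n^{ab}\le2J$, it follows that $\limsup_nD_n^{ab}(y)>0$ with positive probability for $y\in W_1$. On this event there are two sequences of boundary conditions under which the log-odds of the colours $a,b$ at the root stay apart. Their limit points are distinct Gibbs measures. Non-uniqueness is unaffected by changing the field at finitely many vertices, so it has probability one by Kolmogorov's zero--one law. \qed

\section{Proof of the criterion}\label{sec:5}

Throughout this section $q,k,\theta,s$ are fixed. Put $F_n:=\E\ln Z_n$; then $|F_n|\le Cn$. Delete $N$ given vertices from $G_{n+N}$ and pair the freed half-edges uniformly at random. By symmetry the result has the law of $G_n$, and so
\begin{equation}\label{eq:incr}
|F_{n+N}-F_n|\le CN .
\end{equation}
For a distributional solution $\pi$, define the mean log-weight per vertex under the $\pi$-measure,
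\[
\cE(\pi):=\E\langle\xi_{\sigma(x_\circ)}(x_\circ)\rangle+\frac{dJ}2\,\E\langle\delta_{\sigma(x_\circ),\sigma(y)}\rangle,\qquad y\in W_1 .
\]

\subsection{Consequences of replica symmetry}

\begin{proposition}\label{pr:cavity}
Suppose that $\Delta_n\to0$ along a sequence of even $n$. Then there is a random distributional solution $\pi$ such that, along a subsequence,
\begin{itemize}
\item[\rm(a)] $M_n\to\cM(\pi)$ in law;
\item[\rm(b)] $\frac12(F_{n+2}-F_n)\to\E[\cE(\pi)+\cS(\pi)]$;
\item[\rm(c)] $\liminf F_n/n\ge\E[\cE(\pi)+\cH_r(\pi)]$ for every $r\ge1$.
\end{itemize}
\end{proposition}

\begin{proof}
For $\ell\ge2$, let $G_n^\ell$ be obtained by choosing an ordered list of $2\ell$ distinct half-edges uniformly at random, leaving them free, and pairing all the others uniformly. Call the vertices $x_1,\dots,x_{2\ell}$ of the free half-edges \emph{cavities}. They are exchangeable, and they are distinct with probability $1-o(1)$. Joining $x_{2i-1}$ to $x_{2i}$ for all $i$ gives $G_n$ together with $\ell$ uniformly chosen edges. Let $\mu'$ be the joint law of the cavity spins under the Potts measure on $G_n^\ell$, and let $m_1,\dots,m_{2\ell}$ be its marginals.

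\smallskip
\emph{Step 1: the cavity spins decouple.} We show that
\begin{equation}\label{eq:product}
\|\mu'-m_1\otimes\dots\otimes m_{2\ell}\|_{\TV}\to0\quad\text{in probability}.
\end{equation}
Given $G_n$, the pair $(x_1,x_3)$ is asymptotically uniform, so $C_{x_1x_3}(a,b)\to0$ in probability. Fix colours $\omega_i$ for $i\ne1,3$, and add a constant $T$ to each of the field components $\xi_{\omega_i}(x_i)$. The law of the shifted field has a density with respect to the original law, and the $L^2$ norm of this density does not depend on $n$. Hence the covariance tends to $0$ in probability for the shifted field too.

In the shifted field, the Gibbs probability that $\sigma(x_i)\ne\omega_i$ is at most $q\,\theta^d\exp(\osc\xi(x_i)-T)$, where $\osc$ denotes the maximum minus the minimum. Letting $T\to\infty$ after $n\to\infty$, we see that the covariance tends to $0$ under $\mu_n$ conditioned on $\sigma(x_i)=\omega_i$ for all $i\ne1,3$. The conditional probability of each pair of values of $(\sigma(x_1),\sigma(x_3))$ is at least $q^{-2}\theta^{-2d}\exp(-\osc\xi(x_1)-\osc\xi(x_3))$. So all cross-ratios of this conditional law tend to $1$ in probability.

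Once the other cavity spins are fixed, the $\ell$ added edges contribute only factors depending on $\sigma(x_1)$ alone or on $\sigma(x_3)$ alone. These do not affect cross-ratios. Thus all mixed second differences of $\ln\mu'$ in the coordinates $1$ and $3$ tend to $0$. By exchangeability the same holds for every pair of coordinates. Therefore $\ln\mu'$ is within $o(1)$ of a sum of functions of single coordinates, which gives \eqref{eq:product}.

\smallskip
\emph{Step 2: the limit law.} Joining the last two cavities of $G_n^{\ell+1}$ gives $G_n^\ell$. By \eqref{eq:product}, this changes the other marginals by $o(1)$. Hence, along a subsequence, the vectors $(m_1,\dots,m_{2\ell})$ converge in law, for all $\ell$, to the initial segments of one infinite exchangeable sequence. We denote it again by $(m_i)$. By de Finetti's theorem, it is i.i.d.\ conditionally on a random law $\pi$. If we attach a fixed finite graph with fresh fields to some of the cavities, then by \eqref{eq:product} each cavity $x_i$ used acts on it, in the limit, as an external field $f(m_i)$.

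Take $\ell>k$ and attach two new vertices, each to $k$ cavities, leaving one half-edge of each free. After random relabelling, the result is $G_{n+2}^{\ell-k+1}$ conditioned on an event of probability $1-o(1)$, with the new vertices as its first two cavities. Its cavity marginals are therefore asymptotically exchangeable. It follows that the sequence
\[
P\Bigl(\xi+\sum_{i=1}^kf(m_i)\Bigr),\quad m_{2k+1},\quad m_{2k+2},\quad\dots
\]
is exchangeable, where $\xi$ is a fresh field. Its tail determines $\pi$, so its first term has conditional law $\pi$. This means that $\pi$ is almost surely a distributional solution.

\smallskip
\emph{Step 3: proof of} (a). In $G_n$, the spins at $x_1,x_3,\dots,x_{2\ell-1}$ are asymptotically independent samples from $M_n$. By Step~2 they converge in law to variables which are i.i.d.\ given $\pi$. Their common law is the average of the first marginal of the law proportional to $m_a\theta^{\delta_{ab}}m'_b$, for independent $m,m'\sim\pi$. This average is $\cM(\pi)$. So all moments of $M_n$ converge to those of $\cM(\pi)$.

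\smallskip
\emph{Step 4: proof of} (b). Use the coupling behind \eqref{eq:incr} with $N=2$. Outside an event of probability $O(1/n)$, the graphs $G_{n+2}$ and $G_n$ arise from $G_n^d$ by adding two vertices and $d$ edges, respectively. The difference of the logarithms of their partition functions is uniformly integrable. Hence $\frac12(F_{n+2}-F_n)\to\E\ln Y_{\rm v}-\frac d2\E\ln Y_{\rm e}$, where
\[
Y_{\rm v}:=\sum_a\exp\Bigl(\xi_a+\sum_{i=1}^df_a(m_i)\Bigr),\qquad Y_{\rm e}:=\sum_{a,b}m_a\theta^{\delta_{ab}}m'_b ,
\]
and the messages are i.i.d.\ given $\pi$.

Now condition on $\pi$ and write $\sigma=\sigma(x_\circ)$ and $\sigma'=\sigma(y)$, with $y\in W_1$. Under the $\pi$-measure, $\sigma$ has law $P(\xi+\sum_{i=1}^df(m_i))$. The pair $(\sigma,\sigma')$ has law $m_a\theta^{\delta_{ab}}m'_b/Y_{\rm e}$, where $m'$ is the message from $y$ to $x_\circ$ and $m$ is the message in the opposite direction. These two messages are independent with law $\pi$. Taking logarithms of the two laws gives
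\begin{align*}
\E\ln Y_{\rm v}&=\E H(\sigma)+\E\langle\xi_\sigma\rangle+d\,\E\langle f_\sigma(m')\rangle,\\
\E\ln Y_{\rm e}&=\E I(\sigma;\sigma')-J\,\E\langle\delta_{\sigma,\sigma'}\rangle+2\,\E\langle f_\sigma(m')\rangle .
\end{align*}
So $\E\ln Y_{\rm v}-\frac d2\E\ln Y_{\rm e}=\cE(\pi)+\cS(\pi)$, and (b) follows.

\smallskip
\emph{Step 5: proof of} (c). Let $N:=|V_r|$. Attach a copy of $V_r$ to $G_n^\ell$, where $2\ell=dk^r$, by joining each vertex of $W_r$ to $k$ cavities. After relabelling, the result is $G_{n+N}$ with a uniformly chosen root, conditioned on the event that the ball of radius $r$ around the root induces a tree. This event has probability $1-o(1)$. By Step~2, the fields on this ball and the marginal of $\mu_{n+N}$ on it converge jointly in law to the fields on $V_r$ and the $\pi$-measure.

The quantity $\ln Z_{n+N}$ is the mean log-weight plus the entropy of $\mu_{n+N}$. The expectation of the first term, divided by $n+N$, tends to $\E\,\cE(\pi)$. To bound the second term, give the vertices independent uniform labels $t_x\in[0,1]$. By the chain rule, and since conditioning decreases entropy,
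\begin{align*}
H(\mu_{n+N})&=\sum_xH\bigl(\sigma(x)\mid\sigma(y)\colon t_y<t_x\bigr)\\
&\ge\sum_xH\bigl(\sigma(x)\mid\sigma(y)\colon t_y<t_x\text{ or }\operatorname{dist}(x,y)\ge r\bigr).
\end{align*}
By the Markov property, each term of the last sum is a bounded continuous function of the marginal on the ball of radius $r$ around $x$. Averaging over the labels and over the disorder, we get $\liminf\E H(\mu_{n+N})/(n+N)\ge\E\,\cH_r(\pi)$. In view of \eqref{eq:incr}, this proves (c).
\end{proof}

\subsection{Proof of Theorem \ref{th:crit}}
Put $a_n:=F_n/n$ and $b_n:=\frac12(F_{n+2}-F_n)$. Both are bounded in absolute value by a constant $C$. In Proposition~\ref{pr:cavity}, part (a) gives $\cM(\pi)\in K$ almost surely. Parts (b) and (c) then give $\limsup(b_n-a_n)\le-\gamma$ along the subsequence. Consequently there is $\varepsilon>0$ such that
\[
b_n-a_n\le-\gamma/2\qquad\text{for all large even $n$ with }\Delta_n<\varepsilon .
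\]
Now $a_{n+2}-a_n=2(b_n-a_n)/(n+2)$. Fix $T>1$ and sum this identity over the even $n\in[N/T,N]$. For large $N$ we obtain
\[
-2C\le-\gamma\sum_n\frac1{n+2}+(4C+\gamma)\sum_{n\colon\Delta_n\ge\varepsilon}\frac1{n+2}.
\]
The first sum tends to $\frac12\ln T$. Choose $T$ with $\frac\gamma2\ln T>2C+1$. Then the second sum is at least $1/(4C+\gamma)$ for large $N$, so it has at least $N/(T(4C+\gamma))$ terms. This proves \eqref{eq:RSB}. \qed

\section{Analysis of the model with strong field}\label{sec:6}

\subsection{Proof of Proposition \ref{pr:F}}
Let $X(\sigma)$ be the number of monochromatic edges of $G_n$. For fixed $\sigma$, its mean is $\frac12dn\|M_n\|_2^2+O(1)$. Switching two edges changes $X$ by at most $2$, so by \cite[Theorem~2.19]{Wo},
\[
\PP(|X-\E X|\ge t)\le2\exp\bigl(-t^2/(4dn)\bigr).
\]
By a union bound, with probability $1-o(1)$ all $q^n$ configurations satisfy $|X-\E X|\le C\sqrt d\,n$. On this event the log-weight of every $\sigma$, divided by $sn$, equals
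\begin{equation}\label{eq:weight}
\frac1n\sum_xg_{\sigma(x)}(x)+\frac b2\|M_n\|_2^2+O(k^{-1/2}).
\end{equation}
Define
\[
\cG(M):=\E\max_a(g_a+bM_a)-\frac b2\|M\|_2^2,\qquad M\in\Sigma .
\]
With $v=b(M-u)$ we have $\cG(M)=\cG(u)+\Gamma(v)-\|v\|_2^2/(2b)$. For every $\sigma$,
\[
\frac1n\sum_xg_{\sigma(x)}(x)\le\frac1n\sum_x\max_a\bigl(g_a(x)+bM_{n,a}\bigr)-b\|M_n\|_2^2 .
\]
By the law of large numbers, which is uniform over the compact set $\Sigma$, the quantity \eqref{eq:weight} is therefore at most $\cG(M_n)+O(k^{-1/2})$ for large $n$.

Let $v^*$ maximize $\Gamma(v)-\|v\|_2^2/(2b)$ subject to $\sum_av_a=0$. Then $M^*:=\Pi(v^*)=u+v^*/b$, so $M^*$ maximizes $\cG$. Consider the configuration in which each $\sigma(x)$ maximizes $g_a(x)+v^*_a$. Its colour frequencies tend to $M^*$, and for it \eqref{eq:weight} equals $\cG(M^*)+O(k^{-1/2})$. There are only $q^n$ configurations and $s$ is of order $k$. So with probability $1-o(1)$,
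\[
\cG(M_n)\ge\max\cG-O(k^{-1/2}).
\]
If $b<\bF$, then \eqref{eq:bF} gives $\cG(M)\le\cG(u)-c\|M-u\|_2^2$, and (a) follows. If $b>\bF$, then $\max\cG>\cG(u)$, and (b) follows by continuity.

It remains to estimate $\lF$. For small $v$ with $\sum_av_a=0$ we have $\Gamma(v)\sim q\rho\|v\|_2^2/2$, whence $\lF\le2(q-1)/q$. Conversely, let $b>\bF$, so that $v^*\ne0$. Say $v_1^*$ is its largest and $v_2^*$ its smallest coordinate, and put $D:=v_1^*-v_2^*>0$. Then $D=b(\Pi_1-\Pi_2)(v^*)$, and
\[
(\Pi_1-\Pi_2)(v)=\int_\R\bigl[\varphi(y-v_1)\Phi(y-v_2)-\varphi(y-v_2)\Phi(y-v_1)\bigr]\prod_{c\ge3}\Phi(y-v_c)\dd y .
\]
The bracket is non-negative for $v_1\ge v_2$, because $\varphi/\Phi$ is decreasing. So the integral does not decrease when all $v^*_c$, $c\ge3$, are lowered to $v^*_2$. Hence
\[
D\le b\,\frac{q\,\Pi_1(De_1)-1}{q-1}\le\frac{bq}{q-1}\,D\sup\tau .
\]
Letting $b\downarrow\bF$, we get $\lF\ge\frac{2(q-1)}q\,\tau(0)/\sup\tau$. The stated values now follow from Lemma~\ref{lm:tau}. \qed

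\subsection{The two entropies}

\begin{proposition}\label{pr:entropy}
Let $k\to\infty$, and let $\pi=\pi_k$ be distributional solutions with $\cM(\pi)\to u$. Put $c_q:=\binom q2\rho\,\eta$. Then
\begin{align}
\lim s\,\cS(\pi)&=c_q\bigl(1-\tfrac12\lambda\,\kappa(\theta)\bigr),\label{eq:S}\\
\liminf s\,\cH_r(\pi)&\ge c_q\int_0^1\e^{-x_{r-1}(t)}\dd t\qquad(r\ge1),\label{eq:Hr}
\end{align}
where $\kappa(\theta)$ and $x_j(t)$ are defined in Lemmas \ref{lm:int} and~\ref{lm:GW}.
\end{proposition}

\begin{proof}
Let $U$ be a sum of $k$ or $d$ independent vectors $f(m_i)$ with $m_i\sim\pi$, and let $M':=J^{-1}\int f\dd\pi$. Then $U/s=bM'+O(k^{-1/2})$ in mean. By Lemma~\ref{lm:smooth} and the equation for $\pi$, both $M'$ and $\cM(\pi)$ equal $\Pi(bM')+o(1)$. Hence $M'\to u$, and $U/s\to bu$ in probability.

We can now apply Lemma~\ref{lm:sides}. Let $F$ be a function with $|F|\le Cw$ which is continuous at all points $m_z^{cc'}$. Writing $\E_\xi$ for the average over $\xi$ alone, we have
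\begin{equation}\label{eq:soft}
s\,\E_\xi F(P(\xi+U))\to\rho\int F\dd\nu\qquad\text{boundedly in probability}.
\end{equation}
Some of the functions used below depend on $\theta$. They do so continuously and with a uniform bound $Cw$, so \eqref{eq:soft} still applies.

\smallskip
\emph{Proof of \eqref{eq:S}.} By \eqref{eq:soft}, $s\,\E H(\sigma(x_\circ))\to c_q$. Also, $s\,w\,\pi\to\rho\,w\,\nu$ weakly, and hence $s^2\iint I\dd\pi\dd\pi\to\rho^2\iint I\dd\nu\dd\nu$. Since $dJ/s\to b$, Lemma~\ref{lm:int}(b) gives
\[
s\,d\,\E I(\sigma(x_\circ);\sigma(y))\to c_q\cdot2(q-1)\rho\,b\,\kappa(\theta)=c_q\lambda\,\kappa(\theta).
\]

\smallskip
\emph{Proof of \eqref{eq:Hr}.} Fix $t$ and write $A=A_t$. We measure how visible a change of colour is on $A$. For $y\in V_r\setminus\{x_\circ\}$, consider the spins on $A$ in the subtree of $y$, including $y$. Let $T_y(a,b)$ be the total variation distance between their laws given that the predecessor of $y$ has colour $a$ and colour $b$, respectively. For $y\in V_{r-1}$, consider the spins on $A$ strictly below $y$. Let $O_y(a,b)$ be one minus the total variation distance between their laws given $\sigma(y)=a$ and $\sigma(y)=b$. The subtrees are conditionally independent given $\sigma(y)$, so
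\begin{equation}\label{eq:O}
O_y(a,b)\ge\prod_{z\in S(y)}\bigl(1-T_z(a,b)\bigr).
\end{equation}
The factors on the right are i.i.d. It is important that $O_y$ does not depend on $\xi(y)$.

Given that its predecessor has colour $a$, the spin at $y$ has law $m(y)^{(a)}$. Here $m(y)=P(\xi(y)+U)$, with $U$ determined by the fields below $y$. Couple $m^{(a)}$ and $m^{(b)}$ maximally, with the two remainders independent. Let $K_{cc'}(m)$ be the probability of the outcome $(c,c')$, for $c\ne c'$. These functions are continuous, and their sum is $\|m^{(a)}-m^{(b)}\|_{\TV}\le Cw(m)$. Continuing the coupling below $y$, we obtain
\[
T_y(a,b)\le\sum_{c\ne c'}K_{cc'}(m(y))\bigl(1-\mathbf 1_{\{y\notin A\}}O_y(c,c')\bigr),
\]
where the last term is absent for $y\in W_r$.

Average first over $\xi(y)$, using \eqref{eq:soft}. By Lemma~\ref{lm:int}(a),
\[
\frac ks\,\rho\sum_{c\ne c'}\int K_{cc'}\dd\nu\to\lambda .
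\]
For $y\in W_r$ this gives $\limsup k\,\E T_y(a,b)\le\lambda$. For $y\in V_{r-1}\setminus\{x_\circ\}$ it gives
\[
\limsup k\,\E T_y(a,b)\le\lambda\Bigl(1-(1-t)\liminf\min_{c\ne c'}\E O_y(c,c')\Bigr).
\]
By \eqref{eq:O} and induction, $\limsup k\,\E T_y(a,b)\le x_j(t)$ for all $y\in W_{r-j}$, $0\le j\le r-1$, and all $a\ne b$. Therefore
\begin{equation}\label{eq:Oroot}
\liminf\E O_{x_\circ}(a,b)\ge\e^{-x_{r-1}(t)} .
\end{equation}

Finally, let $m$ be the law of $\sigma(x_\circ)$ and let $a\ne b$. Reveal, in addition to $\sigma_A$, whether $\sigma(x_\circ)\in\{a,b\}$. If so, then with probability $O_{x_\circ}(a,b)$, independently of $\sigma(x_\circ)$, the configuration $\sigma_A$ is drawn from the common part of its two conditional laws and carries no information. Reveal whether this happens as well. Revealing can only decrease the conditional entropy, and so
\[
H\bigl(\sigma(x_\circ)\mid\sigma_A\bigr)\ge O_{x_\circ}(a,b)\,(m_a+m_b)\,H\Bigl(\frac{m_ae_a+m_be_b}{m_a+m_b}\Bigr).
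\]
Let $F_{ab}(m)$ be the factor multiplying $O_{x_\circ}(a,b)$ if $m_a$ and $m_b$ strictly exceed all other coordinates of $m$, and zero otherwise. At most one of the functions $F_{ab}$, $a<b$, is non-zero at any point. Hence
\[
H\bigl(\sigma(x_\circ)\mid\sigma_A\bigr)\ge\sum_{a<b}O_{x_\circ}(a,b)\,F_{ab}(m).
\]
Each $F_{ab}$ satisfies the conditions of \eqref{eq:soft}, and $\int F_{ab}\dd\nu=\eta$. Averaging over $\xi(x_\circ)$ first and using \eqref{eq:Oroot}, we get
\[
\liminf s\,\E H\bigl(\sigma(x_\circ)\mid\sigma_A\bigr)\ge c_q\,\e^{-x_{r-1}(t)} .
\]
Integration over $t$ and Fatou's lemma yield \eqref{eq:Hr}.
\end{proof}

\subsection{Proof of Theorem \ref{th:SG}}
Let $1<\lambda<\lF$, and let $G=G(\lambda)>0$ be as in Lemma~\ref{lm:GW}. Choose $r$ such that
\[
\int_0^1\e^{-x_{r-1}(t)}\dd t\ge1-\frac\lambda2+\frac G2 .
\]
By Lemma~\ref{lm:int}(b), there is $\theta_0$ such that $\frac\lambda2(1-\kappa(\theta))\le G/4$ for all $\theta>\theta_0$. Fix such a $\theta$.

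By Proposition~\ref{pr:F}(a), for large $k$ the set $K:=\{M\in\Sigma\colon\|M-u\|_2\le Ck^{-1/4}\}$ satisfies $\PP(M_n\in K)\to1$. By Proposition~\ref{pr:entropy}, every sequence of distributional solutions $\pi_k$ with $\cM(\pi_k)\in K$ satisfies
\[
\liminf_{k\to\infty}\ s\bigl(\cH_r(\pi_k)-\cS(\pi_k)\bigr)\ge c_q\,G/4 .
\]
So for large $k$ the hypothesis of Theorem~\ref{th:crit} holds with $\gamma=c_qG/(8s)$, and \eqref{eq:RSB} follows. \qed

\appendix

\section{Proof of Lemma \ref{lm:tau}}\label{sec:A}

Completing the square in \eqref{eq:tau}, we have
\[
\tau(D)=\frac{q-1}{2\sqrt\pi}\,\e^{-D^2/4}\,Q(D),\qquad Q(D):=\E\,\Phi\Bigl(\frac D2+\frac{g_1}{\sqrt2}\Bigr)^{q-2}.
\]
Here $Q(D)$ is the probability that $q-2$ standard normal variables with pairwise correlations $\frac13$ are all below $D/\sqrt6$. This function is log-concave. With $\alpha:=Q'(0)/Q(0)$ it follows that
\[
\tau(D)/\tau(0)\le\exp(\alpha D-D^2/4)\le\exp(\alpha^2).
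\]

For $q=2$ we have $Q\equiv1$, and both claims are clear.

For $q=3$ we have $Q(D)=\Phi(D/\sqrt6)$. Thus $Q(D)+Q(-D)=2Q(0)$, which gives the first claim. Also, $\alpha^2=1/(3\pi)$ and $\e^{-\alpha^2}>0.899$.

For $q=4$ we have
\[
Q(0)=\frac14+\frac{\arcsin(1/3)}{2\pi}>0.304,\qquad Q'(D)=\frac2{\sqrt6}\,\varphi\Bigl(\frac D{\sqrt6}\Bigr)\Phi\Bigl(\frac D{\sqrt{12}}\Bigr).
\]
Hence $Q'(0)^2=1/(12\pi)$, so that $\alpha^2<0.2871$ and $\e^{-\alpha^2}>0.75$. For $D\ge0$,
\[
Q'(D)-Q'(-D)\le\frac{4\varphi(0)^2}{\sqrt{72}}\,D\le0.08\,D .
\]
Therefore $Q(D)+Q(-D)\le2Q(0)+0.04\,D^2\le2Q(0)\,\e^{D^2/4}$, which gives the first claim. \qed

\end{document}
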